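\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\essinf}{essinf}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\title[Interior regularity for nonlocal operators of small order]{An elementary proof of interior regularity for nonlocal operators of small order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
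We give a short, self-contained proof of the theorem of Feulefack and Jarohs on the boundedness and interior regularity of Dirichlet eigenfunctions of nonlocal operators of small order, and of its counterpart for the Poisson problem. The regularity comes from a gradient estimate, obtained by evaluating the differentiated equation at a single maximum point. The argument needs fewer assumptions on the kernel than the original one, and it yields classical derivatives in place of weak ones.
\end{abstract}

\maketitle

\section{Introduction and Main results}

Dirichlet eigenfunctions of the Laplacian, and of the fractional Laplacian, are bounded and smooth inside the domain. The usual proofs iterate a fixed gain of integrability or differentiability, which is supplied by the positive order of the operator. An operator of order near zero supplies no such gain. Feulefack and Jarohs \cite{FJ} showed that its eigenfunctions are nevertheless bounded and smooth under suitable assumptions on the kernel. The purpose of this note is to prove their result by elementary means.

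Throughout, $\Omega\subset\R^N$ is a nonempty bounded open set, and $j:\R^N\to[0,\infty]$ is an even measurable function with
\begin{equation}\label{levy}
\int_{\R^N}\min\{1,|z|^{\sigma}\}\,j(z)\,dz<\infty .
\end{equation}
Unless stated otherwise, $\sigma=2$. We set
\[
b_j(u,v):=\frac12\int_{\R^N}\int_{\R^N}(u(x)-u(y))(v(x)-v(y))\,j(x-y)\,dx\,dy,\qquad b_j(u):=b_j(u,u),
\]
and
\[
\cD^j(\Omega):=\{u\in L^2(\R^N)\;:\;b_j(u)<\infty,\ u=0\text{ a.e. in }\R^N\setminus\Omega\}.
\]
On bounded smooth functions, the operator belonging to $b_j$ is
\[
I_jv(x):=\frac12\int_{\R^N}\big(2v(x)-v(x+z)-v(x-z)\big)\,j(z)\,dz .
\]
For $\lambda\in\R$ and $f\in L^2(\Omega)$, a \emph{solution} of $I_ju=\lambda u+f$ is a function $u\in\cD^j(\Omega)$ with
\begin{equation}\label{weak}
b_j(u,v)=\int_\Omega(\lambda u+f)\,v\,dx\qquad\text{for all $v\in\cD^j(\Omega)$.}
\end{equation}

We call $\Omega$ \emph{$j$-connected} if it is not the union of two disjoint nonempty open sets $U,Z$ such that $j(x-y)=0$ for a.e.\ $(x,y)\in U\times Z$. Every connected $\Omega$ has this property, and so does every $\Omega$ if $j>0$ a.e. For $m\in\N\cup\{\infty\}$, our regularity assumption on the kernel is the following.

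\begin{itemize}
\item[$(R_m)$] Condition \eqref{levy} holds with some $\sigma\in(0,2)$. For all $\eps>0$ and all $l\in\N$ with $l\le m$ we have $j\in W^{l,1}(\R^N\setminus\overline{B_\eps})$. There are $C_j>0$ and $\gamma\geq2$ such that
\[
|\nabla j(z)|\le C_j|z|^{-\gamma}\qquad\text{for a.e.\ $z\in B_1$.}
\]
\end{itemize}

\begin{thm}\label{thm-eigen}
Assume $\int_{\R^N}j\,dz=\infty$. Then $L^2(\Omega)$ has an orthonormal basis of solutions $u_n\in\cD^j(\Omega)$ of $I_ju_n=\lambda_nu_n$, where $0<\lambda_1\le\lambda_2\le\ldots$, $\lambda_n\to\infty$, and
\begin{equation}\label{rayleigh}
\lambda_1=\Lambda_1(\Omega):=\inf_{u\in\cD^j(\Omega)\setminus\{0\}}\frac{b_j(u)}{\|u\|_{L^2(\Omega)}^2}.
\end{equation}
If $\Omega$ is $j$-connected, then $\lambda_1<\lambda_2$, and the sign of $u_1$ can be chosen so that $\essinf_Ku_1>0$ for every $K\subset\subset\Omega$. Moreover, whether or not $\Omega$ is $j$-connected, we have for all $n\in\N$:
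\begin{enumerate}
\item $u_n$ is bounded, and $\|u_n\|_{L^\infty(\Omega)}\le C\|u_n\|_{L^2(\Omega)}$ with $C=C(j,\lambda_n)$.
\item If $(R_m)$ holds, then $u_n\in C^m(\Omega)$. In particular $u_n\in H^m_{loc}(\Omega)$, and $u_n$ is smooth in $\Omega$ if $m=\infty$.
\end{enumerate}
\end{thm}

This is \cite[Theorem 1.1]{FJ}, with one necessary correction (Remark \ref{rem-connected}) and with (1) and (2) in a stronger form. In \cite{FJ}, both statements assume that $j$ is square integrable on annuli. Statement (2) also assumes $\sigma<\frac12$, $\gamma=N+1+\sigma$ and $2m$ integrable derivatives of $j$, and its conclusion is $u_n\in H^m_{loc}(\Omega)$.

\begin{rem}\label{rem-connected}
In \cite{FJ}, simplicity of $\lambda_1$ and positivity of $u_1$ are stated for every bounded open set. This assertion fails whenever $\Omega$ is not $j$-connected. Indeed, with $U,Z$ as in the definition we have $b_j(u)=b_j(1_Uu)+b_j(1_Zu)$ for $u\in\cD^j(\Omega)$. So if $u_1>0$ in $\Omega$, then both $1_Uu_1$ and $1_Zu_1$ are minimizers in \eqref{rayleigh}, and $\lambda_1=\lambda_2$. An example is $j(z)=1_{B_1}(z)|z|^{-N}$, with $\Omega$ the union of two balls at distance greater than $1$. Thus Theorem \ref{thm-eigen} covers every case in which the assertion is true.
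\end{rem}

The main difficulty is statement (2). The proof in \cite{FJ}, which adapts a method of Cozzi \cite{C17}, is the only one we know of for this class of kernels. It gains $1-\sigma$ derivatives from an energy estimate for differences, and repeats this for second differences with the help of a localized $L^\infty$ bound. It then reaches $H^1$ by an embedding theorem for Nikol'skii spaces. A further energy estimate for the derivatives is needed before the procedure can be iterated.

We replace these steps by one pointwise computation, Theorem \ref{thm-gradient}, which gains a full derivative. We touch $\partial_ev$ from above by a negative power of $r^2-|x|^2$, and we split the kernel at a scale adapted to the contact point. Taylor's formula controls the singular part of the kernel. The remaining part acts as a convolution, so the derivative can be moved from $v$ to the kernel. Fractional function spaces, density theorems and the Fourier transform are not used.

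The ingredients have precedents. Splitting off an integrable part of large mass is the $\delta$-decomposition of Feulefack, Jarohs and Weth \cite{FJW}, which is used for $L^\infty$ bounds there and in \cite{FJ}. Touching by a negative power of the distance to a sphere is familiar from proofs of the Harnack inequality, see \cite{CS09}. Closest to our gradient estimate is the nonlocal Bernstein technique of Cabr\'e, Dipierro and Valdinoci \cite{CDV} and of Ros-Oton, Torres-Latorre and Weidner \cite{RTW}. It applies the maximum principle to $\eta^2(\partial_ev)^2+Cv^2$, and \cite{RTW} also splits the kernel smoothly at a small scale and moves a derivative onto the kernel. Those works assume pointwise lower bounds on the kernel, which are not available here. For other approaches to special classes of kernels, see \cite{GK} on harmonic functions of unimodal L\'evy processes, and \cite{CLS,BRSS} on Schauder estimates for kernels comparable to $|z|^{-N}$.

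The other assertions of Theorem \ref{thm-eigen} are essentially known, and we include short proofs so that nothing has to be quoted. The compact embedding and the strong maximum principle are due to Jarohs and Weth \cite{JW20,JW19}. For the Poincar\'e inequality see \cite{FKV,JW20}. Boundedness without square integrability of $j$ was proved in a more general setting by Jarohs, Kassmann and Weth \cite{JKW}; see also \cite{AJ} for an iteration-free argument for semilinear equations. Here compactness, positivity and boundedness all follow by splitting off the truncated kernel $\min\{j,n\}$.

\medskip

Since we work with the equation $I_ju=\lambda u+f$, we also obtain \cite[Theorem 1.6]{FJ}, again in a stronger form.

\begin{thm}\label{thm-poisson}
Assume $\int_{\R^N}j\,dz\in(0,\infty]$ and let $f\in L^2(\Omega)$. Then $I_ju=f$ has exactly one solution $u\in\cD^j(\Omega)$ in the sense of \eqref{weak}. It has the following properties.
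\begin{enumerate}
\item If $f$ is bounded, then $\|u\|_{L^\infty(\Omega)}\le C\|f\|_{L^\infty(\Omega)}$ with $C=C(\Omega,j)$.
\item If $(R_m)$ holds and $f\in C^m(\Omega)$ is bounded, then $u\in C^m(\Omega)$. For open $\Omega'\subset\subset\Omega$ and $l\in\N$ with $l\le m$,
\[
\|u\|_{C^l(\Omega')}\le C\|f\|_{C^l(\Omega)}\qquad\text{with $C=C(\Omega,\Omega',j,l)$.}
\]
\item If $(R_\infty)$ holds and $f\in C^\infty(\Omega)$, then $u\in C^\infty(\Omega)$, even if $f$ is unbounded.
\end{enumerate}
\end{thm}

\subsection{Examples}
The following kernels are not integrable and satisfy $(R_\infty)$.
\begin{enumerate}
\item $j(z)=e^{-|z|^2}|z|^{-N}$, which has the singularity of the logarithmic Laplacian \cite{CW}.
\item $j(z)=|z|^{-N-2s}$ for any $s\in(0,1)$. The regularity theorem of \cite{FJ} covers $s<\frac14$.
\item $j(z)=\big(1+\sin(|z|^{-a})\big)e^{-|z|^2}|z|^{-N}$ for any $a>0$. This kernel vanishes on spheres accumulating at the origin. For $a\ge\frac12$ it violates the gradient bound of \cite{FJ}.
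\end{enumerate}

Section \ref{sec-prelim} contains the splitting identity, the Poincar\'e inequality and the compact embedding. Sections \ref{sec-max} and \ref{sec-bdd} treat positivity and boundedness. In Section \ref{sec-reg} we prove the gradient estimate and then deduce the two theorems.

\medskip

\paragraph{Notation} We write $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(\R^N)$ and $\|\cdot\|_p$ for the norm of $L^p(\R^N)$. Functions on $\Omega$ are extended by zero, and $u^\pm:=\max\{\pm u,0\}$. For $V\subset\R^N$ let $B_r(V):=\{x:\dist(x,V)<r\}$, and let $B_r(x):=B_r(\{x\})$, $B_r:=B_r(0)$. The quantity $\|v\|_{C^l(V)}\in[0,\infty]$ is the sum of $\sup_V|\partial^\beta v|$ over $|\beta|\le l$. Constants $C$ may change from line to line.

\section{Preliminaries}\label{sec-prelim}

By Fatou's lemma, $\cD^j(\Omega)$ is complete for the scalar product $\langle\cdot,\cdot\rangle+b_j(\cdot,\cdot)$. By \eqref{levy} it contains $C_c^\infty(\Omega)$. If $u\in\cD^j(\Omega)$ and $t\ge0$, then $|u|,(u-t)^+\in\cD^j(\Omega)$ and
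\begin{equation}\label{markov}
b_j(|u|)\le b_j(u),\qquad b_j(u,(u-t)^+)\ge0,
\end{equation}
since both operations are $1$-Lipschitz and the second is nondecreasing. The substitution $y=x+z$ gives
\begin{equation}\label{shift}
b_j(u,v)=\frac12\int_{\R^N}\big\langle u-u(\cdot+z),\,v-v(\cdot+z)\big\rangle\,j(z)\,dz .
\end{equation}
The scalar product here equals $\langle u,\,2v-v(\cdot+z)-v(\cdot-z)\rangle$. Hence Fubini's theorem yields
\begin{equation}\label{parts}
b_j(u,\phi)=\langle u,I_j\phi\rangle\qquad\text{for $u\in\cD^j(\Omega)$, $\phi\in C_c^\infty(\Omega)$.}
\end{equation}
These facts hold for every even kernel satisfying \eqref{levy}. If $k$ is even and integrable with $0\le k\le j$, then expanding the product in $b_k$ gives the splitting identity
\begin{equation}\label{split}
b_j(u,v)=b_{j-k}(u,v)+\|k\|_1\langle u,v\rangle-\langle k\ast u,v\rangle\qquad\text{for $u,v\in\cD^j(\Omega)$.}
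\end{equation}
We use it with $k=\min\{j,n\}$, $n\in\N$. This kernel is bounded and integrable, hence in $L^2(\R^N)$. So for $u\in L^2(\R^N)$ the function $k\ast u$ is continuous and $|k\ast u|\le\|k\|_2\|u\|_2$. Moreover, $\|k\|_1\to\int_{\R^N}j\,dz$ as $n\to\infty$.

\begin{lemma}\label{lem-compact}
If $\int_{\R^N}j\,dz>0$, then $\Lambda_1(\Omega)>0$. If $\int_{\R^N}j\,dz=\infty$, then the embedding $\cD^j(\Omega)\subset L^2(\Omega)$ is compact.
\end{lemma}

\begin{proof}
For $z\ne0$ let $n_z$ be the least integer with $n_z|z|>\diam\Omega$. If $u\in\cD^j(\Omega)$, then $u$ and $u(\cdot+n_zz)$ have disjoint supports, so
\[
\|u\|_2\le\|u-u(\cdot+n_zz)\|_2\le n_z\|u-u(\cdot+z)\|_2 .
\]
By \eqref{shift}, $\Lambda_1(\Omega)\ge\frac12\int_{\R^N}n_z^{-2}j(z)\,dz>0$.

Next let $v_i\rightharpoonup0$ in $\cD^j(\Omega)$ and $k=\min\{j,n\}$. The functions $k\ast v_i$ are uniformly bounded and tend to zero pointwise, hence in $L^2(\Omega)$. So \eqref{split} gives $\|k\|_1\limsup_i\|v_i\|_2^2\le\sup_ib_j(v_i)$. If $\int_{\R^N}j\,dz=\infty$, letting $n\to\infty$ shows that $\|v_i\|_2\to0$.
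\end{proof}

\section{A maximum principle}\label{sec-max}

\begin{prop}[Strong maximum principle]\label{prop-smp}
Assume that $\int_{\R^N}j\,dz=\infty$ and that $\Omega$ is $j$-connected. Let $u\in\cD^j(\Omega)\setminus\{0\}$ be nonnegative, with $b_j(u,v)\ge0$ for all nonnegative $v\in\cD^j(\Omega)$. Then $\essinf_Ku>0$ for every $K\subset\subset\Omega$.
\end{prop}

\begin{proof}
Let $k=\min\{j,1\}$. Since $j$ has infinite mass in every ball $B_r$, we have $k\ast1_\Omega>0$ in $\Omega$. The open set
\[
U:=\{x\in\Omega\;:\;k\ast u(x)>0\}
\]
is nonempty, because $\langle k\ast u,1_\Omega\rangle=\langle u,k\ast1_\Omega\rangle>0$.

Let $\phi\in C_c^\infty(U)$ be nonnegative. The function $h:=I_{j-k}\phi+\|k\|_1\phi$ is bounded, and it is nonpositive outside $\supp\phi$. Hence $\eps h\le k\ast u$ in $\R^N$ for some $\eps>0$. For $w:=\eps\phi-u$, formulas \eqref{markov}, \eqref{parts} and \eqref{split} give
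\[
\|k\|_1\|w^+\|_2^2\le b_{j-k}(w,w^+)+\|k\|_1\langle w,w^+\rangle=\langle\eps h-k\ast u,w^+\rangle-b_j(u,w^+)\le0 .
\]
Thus $u\ge\eps\phi$. It follows that $\essinf_Ku>0$ for every $K\subset\subset U$.

It remains to show that $Z:=\Omega\setminus U$ is empty. On $Z$ we have $k\ast u=0$, and therefore $k\ast1_U=0$, because $u>0$ a.e.\ in $U$. Hence $j(x-y)=0$ for a.e.\ $(x,y)\in U\times Z$. So $k\ast1_Z$ vanishes a.e.\ in $U$, and by continuity on $\overline U$. At a point of $Z\cap\overline U$ we would get $k\ast1_\Omega=k\ast1_U+k\ast1_Z=0$, which is impossible. Thus $Z=\Omega\setminus\overline U$ is open. Since $\Omega$ is $j$-connected, $Z$ is empty.
\end{proof}

\section{On Boundedness}\label{sec-bdd}

\begin{thm}\label{thm-bdd}
Let $\lambda<\int_{\R^N}j\,dz$ and $f\in L^\infty(\Omega)$. Every solution of $I_ju=\lambda u+f$ satisfies
\[
\|u\|_\infty\le C\big(\|u\|_2+\|f\|_\infty\big)\qquad\text{with $C=C(j,\lambda)$.}
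\]
\end{thm}

\begin{proof}
Choose $n$ so large that $k=\min\{j,n\}$ satisfies $a:=\|k\|_1-\lambda>0$. Put $t:=(\|k\|_2\|u\|_2+\|f\|_\infty)/a$ and $v:=(u-t)^+$. By \eqref{markov}, \eqref{split} and \eqref{weak},
\[
0\le b_{j-k}(u,v)=\int_\Omega(k\ast u+f-au)\,v\,dx\le a\int_\Omega(t-u)\,v\,dx=-a\|v\|_2^2 .
\]
Hence $u\le t$. The same argument applies to $-u$.
\end{proof}

\section{On differentiability of solutions}\label{sec-reg}

In Theorem \ref{thm-gradient} and Corollary \ref{cor-reg} we assume $(R_m)$ and $\lambda<\int_{\R^N}j\,dz$. Fix an even function $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$. For $\delta>0$ put
\[
j_\delta(z):=\chi(z/\delta)\,j(z),\qquad c_\delta:=\int_{\R^N}(j-j_\delta)\,dz<\infty .
\]
Given $r\in(0,\frac12]$, we work with the operator
\[
L:=I_{j_r}+c_r-\lambda .
\]
Since $j_r$ vanishes outside $B_r$, this operator acts on $C^\infty(\R^N)$ and commutes with derivatives. For an even integrable kernel $k$ we have $I_kw=(\int k\,dz)\,w-k\ast w$. Therefore, with $k_\delta:=j_r-j_\delta$,
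\begin{equation}\label{L-split}
Lw=I_{j_\delta}w+(c_\delta-\lambda)w-k_\delta\ast w\qquad\text{for $0<\delta\le r$.}
\end{equation}
For these $\delta$, the two kernels satisfy
\begin{equation}\label{kernel-bounds}
\int_{\R^N}|z|^2j_\delta(z)\,dz\le C\delta^{2-\sigma}\qquad\text{and}\qquad\|\nabla k_\delta\|_\infty\le C\delta^{-\gamma},
\end{equation}
with $C$ independent of $\delta$. The first bound follows from \eqref{levy}. For the second, note that $j$ has a locally Lipschitz representative in $B_1\setminus\{0\}$. Integration along rays gives $j(z)\le C|z|^{1-\gamma}$ for $0<|z|\le\frac12$. Now $k_\delta$ is supported in $\{\delta/2\le|z|\le r\}$, and there $|\nabla k_\delta|\le|\nabla j|+C\delta^{-1}j\le C\delta^{-\gamma}$.

\begin{thm}\label{thm-gradient}
There is $C=C(j,\lambda,r)$ such that, for all $v\in C^\infty(\R^N)$ and $x_0\in\R^N$,
\[
|\nabla v(x_0)|\le C\Big(\|v\|_{L^1(B_{2r}(x_0))}+\|\nabla Lv\|_{L^\infty(B_r(x_0))}\Big).
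\]
\end{thm}

\begin{proof}
We may assume $x_0=0$ and $\nabla v(0)\neq0$. Let $w:=\partial_ev$ with $e=\nabla v(0)/|\nabla v(0)|$, and put
\[
d(x):=r^2-|x|^2,\qquad q:=\frac{2}{2-\sigma}>1,\qquad p:=q\gamma .
\]
The function $d^pw$ attains a positive maximum over $\overline{B_r}$ at some $y\in B_r$. With $t:=d(y)\in(0,r^2]$, this means
\[
w\le w(y)\,t^p\,d^{-p}\quad\text{in $B_r$, with equality at $y$.}
\]
For $|z|\le t/4$ we have $|d(y+z)-t|\le(2r+|z|)|z|\le t/2$. So $y+z\in B_r$, and the Hessian of $d^{-p}$ at $y+z$ is bounded by $Ct^{-p-2}$ with $C=C(N,p)$. Taylor's formula for $d^{-p}$ now gives
\begin{equation}\label{touch}
2w(y)-w(y+z)-w(y-z)\ge-C\,w(y)\,t^{-2}|z|^2\qquad\text{for $|z|\le t/4$.}
\end{equation}
We split the kernel at the scale
\[
\delta:=\theta t^q,
\]
where $\theta\in(0,\frac14]$ is fixed below. Then $\delta\le\min\{t/4,\theta,r\}$ and $t^{-2}\delta^{2-\sigma}=\theta^{2-\sigma}$. By \eqref{touch}, \eqref{kernel-bounds} and the definition of $c_\delta$,
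\[
I_{j_\delta}w(y)\ge-C_1\theta^{2-\sigma}w(y)\qquad\text{and}\qquad c_\delta\ge\int_{\R^N\setminus B_\theta}j\,dz,
\]
where $C_1$ does not depend on $v$, $y$ or $\theta$. Since $\lambda<\int_{\R^N}j\,dz$, we can fix $\theta$, independently of $v$ and $y$, so small that
\[
a:=\int_{\R^N\setminus B_\theta}j\,dz-\lambda-C_1\theta^{2-\sigma}>0 .
\]
Evaluating \eqref{L-split} at $y$, and using \eqref{kernel-bounds} with $\delta^{-\gamma}=\theta^{-\gamma}t^{-p}$, we obtain
\begin{align*}
a\,w(y)\le Lw(y)+k_\delta\ast w(y)&=\partial_eLv(y)+(\partial_ek_\delta)\ast v(y)\\
&\le\|\nabla Lv\|_{L^\infty(B_r)}+C\theta^{-\gamma}t^{-p}\|v\|_{L^1(B_{2r})}.
\end{align*}
Multiply by $t^p\le1$. The claim follows, since $r^{2p}|\nabla v(0)|=d(0)^pw(0)\le t^pw(y)$.
\end{proof}

\begin{cor}\label{cor-reg}
Let $f\in L^2(\Omega)\cap C^m(\Omega)$ and let $u$ be a solution of $I_ju=\lambda u+f$. If $u$ is bounded, or if $m=\infty$, then $u\in C^m(\Omega)$. In the first case, for open $\Omega'\subset\subset\Omega$ and $l\in\N$ with $l\le m$,
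\begin{equation}\label{final}
\|u\|_{C^l(\Omega')}\le C\big(\|u\|_\infty+\|f\|_{C^l(\Omega)}\big)\qquad\text{with $C=C(\Omega,\Omega',j,\lambda,l)$.}
\end{equation}
\end{cor}

\begin{proof}
Fix $\Omega'$ and $l$, and choose $r\in(0,\frac12]$ such that $\Omega'':=B_{3lr}(\Omega')\subset\subset\Omega$. Let $v\in C^\infty(\R^N)$. Theorem \ref{thm-gradient}, applied to the derivatives of $v$ of order $i-1$, gives
\[
\|\nabla^iv\|_{L^\infty(V)}\le C\big(\|\nabla^{i-1}v\|_{L^1(B_{2r}(V))}+\|Lv\|_{C^i(B_{2r}(V))}\big)
\]
for open $V\subset\Omega$ and $1\le i\le l$. We apply this at most $l$ times, starting from $V=B_r(\Omega')$. Together with $|v(x)|\le|B_r|^{-1}\|v\|_{L^1(B_r(x))}+r\|\nabla v\|_{L^\infty(B_r(x))}$, this yields
\begin{equation}\label{apriori}
\|v\|_{C^l(\Omega')}\le C\big(\|v\|_{L^1(\Omega'')}+\|Lv\|_{C^l(\Omega'')}\big).
\end{equation}

Put $g:=f+(j-j_r)\ast u$, and note that $j-j_r\in W^{l,1}(\R^N)$. If $u$ is bounded, it follows that $g\in C^l(\Omega)$ and $\|g\|_{C^l(\Omega)}\le\|f\|_{C^l(\Omega)}+C\|u\|_\infty$. If $m=\infty$, then all derivatives of $(j-j_r)\ast u$ lie in $L^2(\R^N)$, so $g\in C^\infty(\Omega)$.

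Let $\rho_\eps$ be a standard mollifier and $u_\eps:=\rho_\eps\ast u$. For $x\in\Omega''$ and small $\eps$, test \eqref{weak} with $\rho_\eps(x-\cdot)$. By \eqref{parts} and Fubini's theorem, $I_ju_\eps(x)=\lambda u_\eps(x)+\rho_\eps\ast f(x)$. Hence
\[
Lu_\eps=I_ju_\eps-\lambda u_\eps+(j-j_r)\ast u_\eps=\rho_\eps\ast g\qquad\text{in $\Omega''$.}
\]
As $\eps\to0$, we have $u_\eps\to u$ in $L^1(\Omega'')$ and $\|\rho_\eps\ast g-g\|_{C^l(\Omega'')}\to0$. So \eqref{apriori}, applied to $u_\eps-u_{\eps'}$, shows that $(u_\eps)$ is a Cauchy family for $\|\cdot\|_{C^l(\Omega')}$. Thus $u\in C^l(\Omega')$. Applying \eqref{apriori} to $u_\eps$ and letting $\eps\to0$ gives \eqref{final}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-eigen}]
By Lemma \ref{lem-compact}, $b_j$ is an equivalent scalar product on $\cD^j(\Omega)$, and this space is compactly embedded in $L^2(\Omega)$. It is also dense there, as it contains $C_c^\infty(\Omega)$. So the solution operator of $I_ju=f$, given by the Riesz representation theorem, is compact, self-adjoint, positive and injective on $L^2(\Omega)$. The spectral theorem provides the $u_n$, the $\lambda_n$ and \eqref{rayleigh}. It also shows that the minimizers in \eqref{rayleigh} are exactly the eigenfunctions for $\lambda_1$.

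Let $\Omega$ be $j$-connected and let $u$ be such an eigenfunction. By \eqref{markov}, so is $|u|$, and hence $u^\pm=(|u|\pm u)/2$ solve $I_ju^\pm=\lambda_1u^\pm$. By Proposition \ref{prop-smp}, each of $u^\pm$ is either zero or has a positive essential infimum on every $K\subset\subset\Omega$. Since $u^+u^-=0$, one of $u$ and $-u$ has the latter property. Two such eigenfunctions cannot be orthogonal, so $\lambda_1<\lambda_2$.

Statement (1) is Theorem \ref{thm-bdd} with $\lambda=\lambda_n$ and $f=0$. Statement (2) then follows from Corollary \ref{cor-reg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-poisson}]
Lemma \ref{lem-compact} and the Riesz representation theorem give a unique solution, and $\|u\|_2\le\Lambda_1(\Omega)^{-1}\|f\|_2$. Statements (1)--(3) now follow from Theorem \ref{thm-bdd} and Corollary \ref{cor-reg} with $\lambda=0$.
\end{proof}

\end{document}
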